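# Random Bid Discounts Beat the 5/4 Barrier for Mixed Bidders in Online Advertising

Claude

*Autonomous unpublished manuscript*

## Abstract

Advertising platforms sell slots both to utility maximizers and to value maximizers, and cannot observe which class a bidder belongs to. For this setting, Lv et al. (2023) gave a truthful 2-approximation to the liquid social welfare. They also proved a lower bound of 5/4 for mechanisms that agree with VCG and GSP when only one class is present. We give a randomized mechanism that is truthful for every outcome of its coins and has approximation ratio less than 1.245, for any number of slots and bidders. It discounts each bid at random and then runs the mechanism of Lv et al. We also prove lower bounds that do not assume agreement with VCG or GSP: 6/5 for deterministic truthful mechanisms, 10/9 for universally truthful mechanisms, and 5/4 for mechanisms with envy-free outcomes.

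## 1 Introduction

Online platforms usually sell advertising slots by the Vickrey–Clarke–Groves (VCG) mechanism or the generalized second price (GSP) auction. VCG is truthful for a *utility maximizer* (UM), who maximizes value minus payment. GSP is truthful for a *value maximizer* (VM), who wants the best slot whose price per click does not exceed her value (Wilkens, Cavallo, and Niazadeh 2017).

Lv et al. (2023) considered markets with both classes, in which a bidder may lie about her class as well as her value. Their mechanism, MPR, is truthful and obtains at least half of the optimal liquid social welfare (LSW). It is also *robust*: it coincides with VCG when all bidders are UMs and with GSP when all are VMs. They proved that no truthful robust mechanism has ratio below 5/4, so no sharper analysis of MPR can go below that number. This leads to our question: *is 5/4 a limit of truthfulness itself?*

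We show that it is not. Our mechanism multiplies each bid by 13/15 with probability 0.46, independently, and runs MPR. It is universally truthful and has ratio less than **1.245**. It uses randomness and gives up robustness. Giving up robustness is necessary even for universally truthful mechanisms, and so is giving up envy-freeness.

The idea is as follows. MPR loses most when a UM narrowly prefers a cheap low slot and leaves a high slot to a VM of smaller value. Independent discounts make such narrow decisions unstable, but they also misorder bidders. We compare the two effects bidder by bidder, using shadow prices defined by shortest paths.

We also prove lower bounds without the robustness assumption. They place the best universally truthful ratio in $[10/9,\,1.245)$. We do not determine its exact value.

## 2 The Model

There are $K$ slots with click-through rates (CTRs) $0<x_1<\dots<x_K$, and $n>K$ bidders. Bidders who are not served share a dummy slot $0$, with $x_0=0$, and pay nothing. Bidder $i$ has a private *type*, consisting of a value $v_i>0$ per click and a class. We write $a_i$ for her slot, and $t^+=\max\{t,0\}$.

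**Definition 1 (Classes).** A UM who receives CTR $x$ at price $p$ per click has utility $(v_i-p)x$. A VM maximizes $x$ subject to $p\le v_i$, and prefers the lower price when CTRs are equal.

**Definition 2 (Truthfulness).** A deterministic mechanism is *incentive compatible* (IC) if reporting the true type is always optimal. It is *individually rational* (IR) if a truthful bidder never pays more than her value per click. It is *truthful* if it is both. A randomized mechanism is *universally truthful* if it is a distribution over deterministic truthful mechanisms.

In particular, the price cap of a VM applies to every realized outcome.

**Definition 3 (LSW).** The LSW of an allocation is $\sum_i v_ix_{a_i}$. Let $o_i$ be the slot of $i$ when bidders are sorted by value, and put $z_i=x_{o_i}$. The optimum is $\mathrm{OPT}=\sum_i v_iz_i$. A mechanism has ratio $\rho$ if its expected LSW is at least $\mathrm{OPT}/\rho$ on every instance.

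Like Lv et al., we exclude ties between bids. A remark after Theorem 3 handles ties created by discounting.

## 3 Warming Up: Random Prices

We first explain why we ask for universal truthfulness. Under a weaker notion the problem is easy. Suppose that UMs are risk neutral. Suppose also that a VM rejects any lottery that may charge more than her value, and otherwise compares CTR first and expected price second.

**Mechanism 1.** Sort the bidders by value. Let $w_j$ be the value in slot $j$, with $w_0$ the highest losing value. The bidder in slot $k$ pays $w_j$ per click with probability $(x_{j+1}-x_j)/x_k$, for $0\le j<k$.

**Theorem 1.** *Under these preferences over lotteries, Mechanism 1 is IC, IR and LSW-optimal.*

*Proof.* Optimality and IR are immediate. Expected payments equal VCG payments, so UMs are truthful. A VM who obtains a higher slot may be charged the value of a bidder she has overtaken. Any other misreport lowers her slot or changes nothing. ∎

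This is the device that Bhattacharya et al. (2010) used to elicit budgets. It fails if a bidder knows the coins, and it depends on risk neutrality. Universal truthfulness has neither weakness.

## 4 Random Discounts

### 4.1 Mechanism with Random Discounts

We recall MPR, run on bids $b_i$ and reported classes. All but the $K$ highest bidders go to slot 0, where $P_0=p_0=0$. A bidder placed in slot $j$ makes an *offer* for each CTR $x\ge x_j$:

- a VM offers $b_ix$;
- a UM offers $P_j+b_i(x-x_j)$.

The total price $P_k$ of slot $k$ is the largest offer for $x_k$ from a lower slot. The price per click is $p_k=P_k/x_k$. Only the nearest lower UM and the nearest lower VM matter, which gives the formula of Lv et al.

MPR puts the remaining VMs in slots $1,2,\dots$ by increasing bid. It then inserts the remaining UMs by increasing bid. Each takes the slot maximizing $b_ix_k-P_k$ among the occupied slots $k\ge1$ and the first free one, choosing the lowest in a tie. The bidders from that slot upward move up by one, and prices are recomputed.

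We use one published result: **MPR is IR and IC when values and classes are private** (Lv et al. 2023, Theorems 2 and 3).

Fix the constants
$$\gamma=\tfrac{13}{15},\qquad \alpha=0.54,\qquad \beta=0.8034,\qquad \varepsilon=1-\beta=0.1966 .$$

**Mechanism 2 (Mechanism with Random Discounts, MRD).**

1. Independently for each bidder, set $c_i=1$ with probability $\alpha$, and $c_i=\gamma$ otherwise.
2. Run MPR on the bids $b_i=c_iv_i$ and the reported classes.
3. Keep its allocation, and charge bidder $i$ the price $p_{a_i}/c_i$ per click.

Below, $p_k$ and $P_k$ always denote the prices computed in step 2.

**Example 1.** Take CTRs $0.1$ and $0.2$, a UM of value $10$, a VM of value $5.5$, and a third bidder of negligible value. Without discounts, the UM would pay at most $5$ per click for the upper slot. The VM therefore gets it, and the LSW is $2.1$ instead of $2.55$. If the VM is discounted and the UM is not, the VM bids about $4.77$ and the allocation becomes optimal. In the other three cases it is unchanged.

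### 4.2 Game Theoretical Properties

**Theorem 2.** *MRD is universally truthful.*

*Proof.* Fix the multipliers. A bidder of value $v_i$ who pays $p/c_i$ ranks outcomes exactly as a bidder of the same class and value $c_iv_i$ who pays $p$. So IC and IR carry over from MPR. ∎

The welfare analysis needs two further properties of MPR.

**Lemma 1.** *Let MPR assign slot $j\ge0$ to bidder $i$.*

*(a) If $i$ is a UM, then $b_ix_j-P_j\ge b_ix_l-P_l$ for all $l\ge 0$.*

*(b) If $i$ is a VM, then $p_j\le b_i$, and $b_i\le p_l$ for all $l>j$.*

*(c) Among UMs, a larger bid never receives a lower slot.*

*Proof.* The inequalities for $l>j$ hold by the definition of prices. We prove the rest by induction on the insertions. Before the first insertion, each VM pays the next lower bid.

Consider inserting a UM with bid $u$. Let $k-1$ be the slot of the previous UM, with $k=1$ if there is none. Let $B(x)$ be the largest offer from slots below $k$. All bidders in those slots bid less than $u$. For a VM below the previous UM, this holds because her bid is at most that UM's price.

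Hence $B$ has slopes less than $u$, and $B(x_{k-1})=P_{k-1}$. So the new UM strictly prefers slot $k$ to slot $k-1$. She prefers $k-1$ to all lower slots because the previous UM does. She thus takes a slot $j\ge k$, which proves (c). The prices of slots up to $j$ never change again, which proves (a).

Suppose the insertion pushes a VM with bid $w$ from slot $l-1\ge j$ to slot $l$. The old price of slot $l$ was $\max\{B(x_l),wx_l\}$. The choice of $j$ gives
$$\max\{B(x_l),wx_l\}\ \ge\ P_j+u(x_l-x_j)\ >\ B(x_l).$$
So every offer for $x_l$, including the new one, is at most $wx_l$. This proves (b). ∎

Define the *level* $q_k$ of a slot $k\ge1$ as its occupant's bid if she is a VM, and as $p_k$ if she is a UM. Put $q_0=p_1$. Lemma 1 gives $p_k\le q_k$, and $q_k\le p_{k+1}$ for $k<K$. Thus levels are nondecreasing, and every VM in a slot at most $l$ bids at most $q_l$.

Now fix a UM $i$ of value $v$, and fix all other multipliers. We compare the *low run* $c_i=\gamma$ with the *high run* $c_i=1$.

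- Let $j^-,j^+$ be her slots in the two runs, with CTRs $x^-,x^+$ and total prices $P^-,P^+$.
- Her *successor* $i'$ is the UM with the smallest bid above $v$.
- Let $j^*$ be the slot of $i'$ in the high run, or $j^*=j^+$ if there is no successor. Put $x^*=x_{j^*}$.

The next lemma bounds how far her discount can lower the levels above her.

**Lemma 2.** *We have $x^-\le x^+\le x^*$ and $P^+\ge P^-+\gamma v(x^+-x^-)$. In the low run, $q_lx_l\ge L(x_l)$ for all $l\ge j^-$, where*
$$L(x)=P^-+\gamma v(x-x^-)+(1-\gamma)v(x-x^*)^+ .$$

*Proof.* IC gives $\gamma v(x^+-x^-)\le P^+-P^-\le v(x^+-x^-)$. Together with Lemma 1(c), this proves the first sentence.

For $l\le j^*$, the bound on $q_l$ follows from the offer of $i$. Let $h$ be the slot of $i'$ in the low run, with $h=\infty$ if there is no successor. If $h\le j^*$, then for $l>j^*$ the offers of $i$ and $i'$ give
$$P_l\ge P^-+\gamma v(x_h-x^-)+v(x_l-x_h)\ge L(x_l).$$

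Suppose instead that $h>j^*$, and take a slot $l$ with $j^*<l\le h$. Consider the $K-l+1$ bidders who hold slots $l,\dots,K$ in the high run. If there is no successor, all of them are VMs. Otherwise, each UM among them outbids $i'$, and so lies above $h$ in the low run.

Only $K-l$ slots lie above $l$. Hence some VM in this set holds a slot at most $l$ in the low run, and $q_l$ is at least her bid. Her bid is at least the price per click of slot $l$ in the high run. Therefore
$$q_lx_l\ge P^++v(x_l-x^+)\ge L(x_l).$$

Finally, for $l>h$, use $P_h=q_hx_h\ge L(x_h)$ and the offer of $i'$, whose slope exceeds $v$. ∎

### 4.3 Approximation Ratio on LSW

**Theorem 3.** *The expected LSW of MRD is at least $0.8034\cdot\mathrm{OPT}$. In particular, its ratio is less than $1.245$.*

The proof uses the function
$$g(x,y)=\min\{\,y/\gamma-x,\ \ y-\tfrac34x\,\},\qquad 0\le x<y .$$
It is homogeneous of degree one and decreasing in $x$. It grows with slope at least 1 in $y$, and $g(x,y)\ge y-x$. We first isolate the numerical work.

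**Lemma 3.** *There is a function $f$ on $[0,\infty)$ that vanishes on $[0,1]$, has slopes in $[0,\beta]$, and satisfies $f(y)\ge\beta y-1$ and*
$$f(y)-f(x)\le(1-1/y)^+\,g(x,y)\qquad(0\le x<y).\tag{1}$$

*Proof.* Put $\kappa(t)=\frac13\big((t-0.15)^+\big)^2$ and
$$\varphi(e)=\max_{0\le t\le1/2}\{te-\kappa(t)\},\qquad f(y)=\max\{\varphi(y-1),\ \beta y-1\}.$$
Explicitly, $\varphi(e)$ equals $0$ for $e\le0$, equals $0.15e+0.75e^2$ for $0\le e\le\frac7{30}$, and equals $e/2-\kappa(\frac12)$ beyond that. Only (1) needs proof, and we may assume $x\ge1$.

Write $e=y-1$ and $w=1-1/y$. If $w>\beta$, then (1) follows from the slope bound. So let $w\le\beta$, and define
$$\psi(t)=\begin{cases}t+\kappa(t),&0\le t\le\frac12,\\ 1.514\,t-0.216,&\frac12<t\le\beta.\end{cases}$$
Then $f(x)\ge tx-\psi(t)$. For $t\le\frac12$ this holds by definition. For larger $t$ it follows by averaging the lines of slopes $\frac12$ and $\beta$. Taking $t=w$ and $t=3w/4$, the two branches of $g$ reduce (1) to
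$$\text{(A)}\ \ f(y)\le e/\gamma-\psi(w),\qquad\qquad \text{(B)}\ \ f(y)\le e-\psi(3w/4).$$

If $f(y)=\varphi(e)$, then $y\le13/8$. In that range $g(x,y)=y/\gamma-x$, so only (A) is needed. For $e\le\frac7{30}$, we have $\kappa(w)\le\kappa(e)\le0.05e^2$. Since $1/\gamma>1.15$,
$$e/\gamma-\psi(w)\ \ge\ 0.15e+\frac{e^2}{1+e}-0.05e^2\ \ge\ \varphi(e).$$

The table treats three more cases. In each, $D$ is a lower bound on the right side minus the left side, viewed as a function of $w$ with $y=1/(1-w)$.

| Case | $D(w)$ | $w_0$ | $D(w_0)$ | $\lvert D'(w_0)\rvert$ |
|---|---|---|---|---|
| (A), $f=e/2-\kappa(\frac12)$ | $0.65e+\kappa(\frac12)-w-\kappa(w)$ | $0.21$ | $>0.0024$ | $<0.0016$ |
| (A), $f=\beta y-1$, $w\le\frac12$ | $0.35y-0.154-w-\kappa(w)$ | $0.462$ | $>0.0021$ | $<0.0013$ |
| (B), $f=\beta y-1$, $w\le\frac23$ | $\varepsilon y-\frac34w-\kappa(\frac34w)$ | $0.525$ | $>0.00033$ | $<0.00052$ |

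These functions are convex, since their second derivatives are at least $1.3-\frac23$, $0.7-\frac23$ and $2\varepsilon-\frac38$, respectively. In each case $|w-w_0|\le0.6$, so the tangent at $w_0$ shows that $D>0$.

Two cases remain, both with $f=\beta y-1$. For (A) with $w>\frac12$, the difference is at least $0.35y+1.514/y-1.452$. For (B) with $w>\frac23$, it is $\varepsilon y+1.1355/y-0.9195$. Both are positive by the AM–GM inequality. ∎

**Shadow prices.** Fix the multipliers. Let $\mu_k$ be the smallest bid of a UM in slots $k,\dots,K$, or $\infty$ if there is none. It is nondecreasing in $k$. Define $\lambda_0=0$ and
$$\lambda_k=\min_{0\le h<k}\Big(\lambda_h+\min\big\{q_k\,g(x_h,x_k),\ \mu_k(x_k-x_h)\big\}\Big).\tag{2}$$
These numbers are used only in the analysis. Equation (2) bounds their increments from above, and the next lemma bounds them from below.

**Lemma 4.** *Let $0\le j\le o$ and $z=x_o$.*

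*(a) We have $\lambda_o-\lambda_j\ge q_j(z-x_j)$.*

*(b) If $x_j\le\beta z$, and $L$ is convex with $L(x_l)\le q_lx_l$ for all $l\ge j$, then*
$$\lambda_o-\lambda_j\ge L(\beta z)-q_jx_j+\varepsilon q_jz .$$

*Proof.* Let $H$ be the largest convex function on $[x_j,x_K]$ with $H(x_l)\le q_lx_l$ for all $l\ge j$. Levels are nondecreasing, so $H(x)\ge q_jx$, with equality at $x_j$. Hence
$$H(x)=q_jx+\sum_r\delta_r(x-t_r)^+\qquad\text{with }\delta_r\ge0,\ t_r\ge x_j .$$
Put $F_t(x)=tf(x/t)$ for $t>0$, and $F_0(x)=\beta x$. Define
$$\Phi(x)=q_jx+\sum_r\delta_rF_{t_r}(x).$$

We prove $\lambda_l-\lambda_j\ge\Phi(x_l)-\Phi(x_j)$ by induction on $l\ge j$. For $l>j$, let $h$ attain the minimum in (2), and put $m=\max\{h,j\}$. It suffices to show that $\lambda_l-\lambda_m\ge\Phi(x_l)-\Phi(x_m)$.

*Case 1: $\lambda_l=\lambda_h+q_lg(x_h,x_l)$.* We claim that
$$\lambda_l-\lambda_m\ge q_j(x_l-x_m)+(q_l-q_j)\,g(x_m,x_l).\tag{3}$$
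For $h\ge j$, this follows from $g(x,y)\ge y-x$. For $h<j$, combine $\lambda_j\le\lambda_h+q_jg(x_h,x_j)$ with
$$g(x_h,x_l)-g(x_h,x_j)\ge x_l-x_j,\qquad g(x_h,x_l)\ge g(x_j,x_l).$$
Next, $H(x_l)\le q_lx_l$ gives $q_l-q_j\ge\sum_r\delta_r(1-t_r/x_l)^+$. By (1) and homogeneity, the right side of (3) is at least $\Phi(x_l)-\Phi(x_m)$.

*Case 2: $\lambda_l=\lambda_h+\mu_l(x_l-x_h)$.* Then $\lambda_l-\lambda_m\ge\mu_l(x_l-x_m)$, where for $h<j$ we use (2) and $\mu_j\le\mu_l$. Let $k\ge l$ be the slot of the UM who bids $\mu_l$. By Lemma 1(a), the line of slope $\mu_l$ through $(x_k,P_k)$ lies below $H$. It touches $H$ at $x_k$, since $q_k=p_k$. So on $[x_j,x_k]$ the slopes of $H$ are at most $\mu_l$. The slopes of $\Phi$ are at most those of $H$, which completes the induction.

Finally, $F_t(z)\ge(\beta z-t)^+$ gives
$$\lambda_o-\lambda_j\ge q_j(z-x_j)+\sum_r\delta_r(\beta z-t_r)^+ .$$
This proves (a). If $x_j\le\beta z$, the sum equals $H(\beta z)-q_j\beta z$, and $H\ge L$ gives (b). ∎

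**Proof of Theorem 3.** Define the *share* of bidder $i$ as
$$G_i=v_ix_{a_i}-\lambda_{a_i}+\lambda_{o_i}.$$
Both allocations fill all $K$ slots, so the shares sum to the LSW. We bound the shares of the two classes separately.

*Value maximizers.* Let $i$ be a VM in slot $j$. If $j\le o_i$, then Lemma 4(a) and $q_j\ge c_iv_i$ give $G_i\ge c_iv_iz_i$. If $j>o_i$, then (2) gives $G_i\ge v_ix_j-c_iv_i\,g(z_i,x_j)$. In both cases, $G_i\ge\gamma v_iz_i$ when $c_i=\gamma$, and $G_i\ge\frac34v_iz_i$ when $c_i=1$. Hence
$$\mathbb E[G_i]\ge\big(0.46\cdot\tfrac{13}{15}+0.54\cdot\tfrac34\big)v_iz_i\ge\beta v_iz_i.\tag{4}$$

*Utility maximizers.* For each UM $i$, put $R_i=p_{a_i}z_i$. Fix one UM $i$ and all other multipliers. Write $v=v_i$, $z=z_i$ and $\bar x=\min\{x,\beta z\}$, and use the notation of Lemma 2. We claim that in the high and low runs, respectively,
$$G_i^+\ge\beta vz+\varepsilon R_i^+,\qquad G_i^-\ge\beta vz+\varepsilon R_i^--(1-\gamma)v(\bar x^*-\bar x^-).\tag{5}$$
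Let $j$ be her slot in the run considered, so that $p_j\le v$.

- If $x_j\ge z$, then (2) gives $G_i\ge vx_j-b_i(x_j-z)\ge vz\ge\beta vz+\varepsilon p_jz$.
- If $\beta z\le x_j<z$, then Lemma 4(a) gives $G_i\ge vx_j+p_j(z-x_j)\ge\beta vz+\varepsilon p_jz$.
- If $x_j<\beta z$, apply Lemma 4(b), noting that $q_jx_j=P_j$ and $q_j\ge p_j$. In the high run, take $L(x)=P^++v(x-x^+)$. In the low run, take $L$ from Lemma 2. Substituting gives (5).

We now charge the last term of (5) to prices in the high run:
$$v(\bar x^+-\bar x^-)\le\beta R_i^+/\gamma,\qquad v(\bar x^*-\bar x^+)\le\beta R_{i'}^+.\tag{6}$$
Here $R_{i'}=0$ if there is no successor.

For the first inequality, we may assume $\bar x^+>\bar x^-$, so that $\bar x^-=x^-$. By Lemma 2, the price per click of $i$ in the high run is at least
$$\gamma v\Big(1-\frac{x^-}{x^+}\Big)\ \ge\ \gamma v\Big(1-\frac{\bar x^-}{\bar x^+}\Big)\ \ge\ \frac{\gamma v(\bar x^+-\bar x^-)}{\beta z}.$$
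For the second, assume $\bar x^*>\bar x^+$. The offer of $i$ makes the price of $i'$ at least $v(1-x^+/x^*)$, which is at least $v(\bar x^*-\bar x^+)/(\beta z)$ in the same way. Moreover $z_{i'}\ge z$, because $v_{i'}\ge b_{i'}>v$. This proves (6).

Combine (5) and (6), and average over all multipliers. By independence,
$$\mathbb E[G_i]\ge\beta v_iz_i+\varepsilon\,\mathbb E[R_i]-\frac{(1-\alpha)(1-\gamma)\beta}{\alpha}\,\mathbb E\Big[\mathbf 1_{\{c_i=1\}}\big(R_i/\gamma+R_{i'}\big)\Big].$$
When $c_i=1$, the successor $i'$ is the next UM in the order of bids. So in each realization, distinct undiscounted UMs have distinct successors. Let $R$ be the sum of $R_i$ over all UMs. Then
$$\sum_{i\text{ UM}}\mathbb E[G_i]\ge\beta\sum_{i\text{ UM}}v_iz_i+\Big(\varepsilon-\frac{(1-\alpha)(1-\gamma)(1+1/\gamma)\beta}{\alpha}\Big)\mathbb E[R].$$
The subtracted constant is $\frac{23}{27}\cdot\frac{56}{195}\cdot0.8034<0.19655<\varepsilon$. Adding (4) over all VMs completes the proof. ∎

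**Remark (Ties).** To avoid ties between bids with probability one, multiply each $c_i$ by a further independent uniform factor from $[0.9999,1]$. Conditional on these factors, Theorem 3 applies to the rescaled values. The guarantee becomes $0.9999\beta$, which still exceeds $1/1.245$.

We turn to lower bounds. Call an outcome *envy-free* if it is IR and no bidder prefers the slot and price of another bidder to her own.

**Theorem 4.** *The following bounds hold without assuming robustness.*

*(a) Every deterministic truthful mechanism has ratio at least $6/5$.*

*(b) Every universally truthful mechanism has ratio at least $10/9$.*

*(c) Every mechanism with envy-free outcomes, deterministic or randomized, has ratio at least $5/4$.*

*Proof.* We build on the two-slot example of Lv et al. After rescaling, call a slot *low* if its CTR is 1 and *high* if its CTR is 2. For small $\eta>0$, consider the types
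$$S=(\eta,\mathrm{VM}),\qquad V=(1,\mathrm{VM}),\qquad U=(2-2\eta,\mathrm{UM}).$$
In a deterministic truthful mechanism, with the other reports fixed, the following holds.

> $(\ast)$ A bidder who is served as $S$ and gets a high slot as $U$ also gets a high slot as $V$.

Indeed, type $U$ can imitate $S$. So her price $p$ satisfies $2(2-2\eta-p)\ge2-3\eta$, and thus $p<1$. Type $V$ can therefore afford to imitate $U$.

For readability we repeat values and CTRs. The inequality $p<1$ is strict, so the arguments survive sufficiently small perturbations of each CTR and of each bidder's copy of each type.

(a) Take one high slot, $n-2$ low slots, and $\eta=1/n$, with $n\to\infty$. Suppose the ratio is below $6/5$. When bidder $i$ has type $V$ and all others have type $S$, the optimum is $3-o(1)$. More than half of the others must then be served, since otherwise the LSW is at most $5/2+o(1)$.

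Counting ordered pairs gives two bidders $i,j$ such that each is served as $S$ when the other is the only $V$. When both have type $V$, one of them, say $j$, does not get the high slot. By $(\ast)$, she does not get it as $U$ either. On that profile the LSW is at most $5+o(1)$, while the optimum is $6-o(1)$. This is a contradiction.

(b) Take $n=m^2$ bidders, $m$ high slots, $n-m-1$ low slots, and $\eta=2/(3m)$, with $m\to\infty$. Draw types independently: $U$ with probability $1/m$, $V$ with probability $2/m$, and $S$ otherwise. By the law of large numbers, the expected optimum is $(\frac{20}3-o(1))m$.

Fix a deterministic truthful mechanism. Choose a bidder uniformly at random and draw the other types. Let $A$, $B$ and $C$ be the probabilities that she gets a high slot as $U$, gets a high slot as $V$, and is served as $S$. The supply of high slots gives $A+2B\le1$, and $(\ast)$ gives $A+C-B\le1$. The expected LSW is at most
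$$m\big[2(1+A)+2(1+B)+\tfrac23C\big]+m\eta=m\big[4+\tfrac43(A+2B)+\tfrac23(A+C-B)\big]+\tfrac23\le6m+1 .$$
The same bound holds for every distribution over such mechanisms. The ratio is therefore at least $\frac{20}{3}/6=\frac{10}9$.

(c) Fix $T$, let $m\to\infty$, and put $\eta=4/m$. For $t=1,\dots,T$, set $y_t=2^{-t}$ and $w_t=(2/m)^t$. Group $t$ consists of:

- $m^t$ VMs of value $w_t$, and $m^t$ UMs of value $(2-2\eta)w_t$;
- $m^t$ slots of CTR $y_t$, and $m^t$ slots of CTR $2y_t$.

Put all groups in one auction, with one extra bidder of negligible value. The optimum is at least $5T-o(1)$.

Only $(1+o(1))m^t$ slots have CTR at least $2y_t$. The slots with larger CTR are together worth $o(1)$ to group $t$. So the bidders of group $t$ contribute at most $5+o(1)$. Call the group *blocked* if none of them has CTR at least $2y_t$. A blocked group contributes at most $3$.

Suppose group $t+1$ is not blocked. Then someone holds CTR at least $y_t$ at a price of at most $\eta w_t$. As in $(\ast)$, any UM of group $t$ with CTR $2y_t$ must pay less than $w_t$. If there is such a UM, envy-freeness gives every VM of group $t$ a CTR of at least $2y_t$. Whether or not there is one, only $o(m^t)$ of the group's UMs have CTR at least $2y_t$. So group $t$ contributes at most $4+o(1)$.

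Thus every group but the last either contributes at most $4+o(1)$ or is followed by a blocked group. Every envy-free outcome therefore has LSW at most $4T+1+o(1)$. Now let $T\to\infty$. ∎

Property $(\ast)$ also shows that randomizing over robust truthful mechanisms cannot beat $5/4$. Take one high slot, one low slot, and two opposing VMs of values $1+\eta$ and $\eta/2$. GSP gives the low slot to both $S$ and $V$. So no robust truthful mechanism gives the high slot to $U$, and on that profile all of them obtain at most about $4$ out of $5$.

## 5 Related Work

The closest work is Lv et al. (2023). The model, the mechanism MPR and its truthfulness, and the two-slot obstruction behind $(\ast)$ are theirs. The VM model is from Wilkens, Cavallo, and Niazadeh (2017). Earlier, Aggarwal et al. (2009) gave a truthful stable-matching auction for mixtures of profit-maximizing and maximum-price bidders. Lemma 1 is the corresponding stability property of MPR. Xu et al. (2024) obtain a randomized constant approximation in a broader model with private allowances. Bei et al. (2025) and Jiang and Skoulakis (2026) study revenue for mixed bidders.

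A second line of work uses randomness to improve welfare. Mehta (2022) and Liaw, Mehta, and Perlroth (2022) show that randomizing between close bids improves equilibrium welfare for two auto-bidders whose constraints span many auctions. Random multiplicative perturbations also appear in online matching (Aggarwal et al. 2011). Our practice of splitting welfare into shares and averaging over one bidder's coin follows the randomized primal-dual method of Devanur, Jain, and Kleinberg (2013).

## 6 Conclusion

One biased coin per bidder turns MPR into a universally truthful mechanism with ratio below $1.245$. This improves the guarantee of $2$ of Lv et al., and beats every robust truthful mechanism and every envy-free one. The main open problem is the exact universally truthful ratio, which is at least $10/9$. We do not expect $1.245$ to be tight. It also remains open whether a deterministic truthful mechanism can go below $5/4$. By Theorem 4, it cannot go below $6/5$.
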